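\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local dimensions of measures of finite type]{Local dimensions of measures of finite type -- A short proof of the interval theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hare, Hare and Simms that the local dimensions of a comparable self-similar measure of finite type, on a loop class of positive type, form a closed interval in which the values at periodic points are dense. The essential class is treated for an arbitrary support, and their theorem that generalized regular measures are comparable is reduced to a single sum.

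The original paper takes for granted a lower bound on transition ratios, which can fail when the support has gaps. We make this bound explicit and show by an example that it cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Hu and Lau \cite{HL} found that overlaps can disconnect the set of local dimensions of a self-similar measure. For equicontractive systems satisfying the finite type condition of Ngai and Wang \cite{NW}, Feng \cite{F1,F2} expressed local dimensions through products of non-negative matrices along the paths of a finite graph. This approach was developed in \cite{HHM,HHN}, and Hare, Hare and Simms \cite{HHS} carried it over to unequal, possibly negative, contraction factors. They showed that a `generalized regular' measure is `comparable' \cite[Theorem 4.11]{HHS}. Their structure theorem says that, for a comparable measure, the local dimensions on a loop class of positive type form a closed interval with the periodic values dense in it \cite[Theorem 4.14]{HHS}. It applies to the essential class when the support is an interval \cite[Corollary 4.15]{HHS}. We prove these three results from the definitions.

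For the structure theorem, \cite{HHS} refers to \cite[Section 5]{HHM}. The simplest later treatment we know is that of Hare and Rutar \cite[Section 2]{HR}, which follows \cite{F2} and also allows weighted edges. There the endpoints of the interval are constructed by two subadditivity arguments. The intermediate values are then attained by repeating near-extremal paths with prescribed multiplicities, with a connecting path chosen at every junction.

We need none of these constructions. Instead we consider the exponents $\alpha$ for which there are cycles $w_n$, of length about $n$, along which both the norm and one fixed diagonal entry decay at rate $\alpha$. Norms are submultiplicative and diagonal entries are supermultiplicative, so such cycles can be concatenated without loss. Joining two of them gives convexity, the path $w_1w_2w_3\cdots$ attains $\alpha$, and the periodic paths $w_nw_nw_n\cdots$ approximate it. Blocks of growing length already appear in \cite{F2,HR}, and closing a path so as to obtain a large diagonal entry is the idea of \cite[Lemma 2.7]{HR}. The point of view is close to that of the joint spectrum of Breuillard and Sert \cite{BS}.

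The proofs that generalized regular implies comparable in \cite{HHS} and \cite[Proposition 5.7]{HHT} are inductions, the former through the periods and preperiods of boundary points. We keep the distinction made in \cite{HHS} between basic intervals that cross a boundary point and those that end at it, and simply sum over the generation at which the crossing stops.

One point in the statement needs correction. It is asserted in \cite{HHS}, after Notation 4.5, that the least transition ratio $R_1$ is always positive, and accordingly this is not listed as a hypothesis there. The assertion is true if the support is an interval or the measure is generalized regular, but not in general, and \cite[Theorem 4.14]{HHS} is false without it. We therefore state it explicitly. For the essential class we need neither this bound, nor positive type, nor any assumption on the support.

Sections \ref{sec:basic} and \ref{sec:local} set up the graph and the matrices; this material is standard and is proved for completeness. The main results, Theorems \ref{thm:reg} and \ref{thm:main}, are in Section \ref{sec:comp}. Section \ref{sec:ex} contains the example with $R_1=0$.

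\section{Definitions and Notation}\label{sec:basic}

\subsection{Measures of finite type}

Let $S_j(x)=r_jx+d_j$, with $0<|r_j|<1$, be finitely many maps whose self-similar set $K$ has convex hull $[0,1]$. Given probabilities $p_j>0$, let $\mu=\sum_jp_j\,\mu\circ S_j^{-1}$ be the self-similar measure. It has support $K$ and no atoms, so $K$ has no isolated points.

For a word $\sigma=\sigma_1\cdots\sigma_l$, put $S_\sigma=S_{\sigma_1}\circ\cdots\circ S_{\sigma_l}$, $r_\sigma=\prod r_{\sigma_i}$ and $p_\sigma=\prod p_{\sigma_i}$. Its \emph{basic interval} is $I_\sigma=S_\sigma[0,1]$. Let $r=\min_j|r_j|$. The set $\Lambda_n$ of words of \emph{generation} $n$ consists of those $\sigma$ which satisfy $|r_\sigma|\le r^n$ and have no proper prefix that does. The extensions in $\Lambda_n$ of a word $\sigma$ of an earlier generation have total probability $p_\sigma$, and
\begin{equation}\label{eq:ss}
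\mu=\sum_{\sigma\in\Lambda_n}p_\sigma\,\mu\circ S_\sigma^{-1},\qquad K=\bigcup_{\sigma\in\Lambda_n}S_\sigma(K).
\end{equation}

\begin{definition}
Words $\sigma,\tau\in\Lambda_n$ \emph{overlap} if the interiors of $I_\sigma$ and $I_\tau$ meet. The \emph{neighbourhood type} of $\sigma$ consists of the number $|r_\sigma|r^{-n}$ and the set of maps $S_\sigma^{-1}\circ S_\tau$ with $\tau$ overlapping $\sigma$. We say $\mu$ is of \textbf{finite type} if only finitely many neighbourhood types occur.
\end{definition}

Throughout, $\mu$ is of finite type.

\subsection{Net intervals and the transition graph}

The endpoints of the basic intervals of generation $n$ cut $[0,1]$ into closed intervals. Those whose interior meets $K$ are the \emph{net intervals} of generation $n$. They form a cover $\mathcal F_n$ of $K$, and each is understood to carry its generation with it. Two members of $\mathcal F_n$ are \emph{adjacent} if they share an endpoint. Since endpoints persist from one generation to the next, each $\Delta\in\mathcal F_{n+1}$ is contained in a unique \emph{parent} $\widehat\Delta\in\mathcal F_n$. Every net interval has at least one child.

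A word $\sigma\in\Lambda_n$ \emph{covers} $\Delta=[a,b]\in\mathcal F_n$ if $I_\sigma\supseteq\Delta$. This happens as soon as $I_\sigma$ meets the interior of $\Delta$. We then say that $\sigma$ \emph{generates} the \emph{neighbour} $x\mapsto r^{-n}(S_\sigma(x)-a)$ of $\Delta$.

\begin{definition}
The \textbf{characteristic vector} of $\Delta$ is $\mathcal C(\Delta)=(\ell,V,t)$. Here $\ell=r^{-n}(b-a)$, $V$ is the set of neighbours, and $t$ is the position of $\Delta$, from the left, among the children of $\widehat\Delta$ with the same $\ell$ and $V$. In generation $0$ we put $t=1$.
\end{definition}

\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item The pair $(\ell,V)$ of a net interval determines the relative positions and characteristic vectors of its children.
\item The set $\Omega$ of characteristic vectors is finite.
\item There is $\delta>0$ such that, for all $n$, the net intervals of generation $n$ and the gaps between them have length at least $\delta r^n$.
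\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the interior of $\Delta\in\mathcal F_n$, the set $K$ and the basic intervals of generation $n+1$ come only from the words $\sigma$ covering $\Delta$ and their extensions $\sigma\omega$. Whether $\sigma\omega\in\Lambda_{n+1}$ depends only on $\omega$ and the slope of the neighbour generated by $\sigma$. So, after rescaling, all of these are determined by $(\ell,V)$.

(2) Let $\sigma$ cover $\Delta$. The endpoints and neighbours of $\Delta$ all come from words overlapping $\sigma$, so the neighbourhood type of $\sigma$ leaves finitely many choices for $(\ell,V)$. In particular $\ell$ is bounded below, which bounds $t$.

(3) For net intervals this follows from (2). Removing the children from a net interval of generation $m$ leaves non-degenerate intervals whose lengths, divided by $r^m$, lie in a fixed finite set. Every gap of generation $n$ contains the interior of such an interval for some $m<n$.
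\end{proof}

The \emph{transition graph} has vertex set $\Omega$ and an edge from $\mathcal C(\widehat\Delta)$ to $\mathcal C(\Delta)$. We write $|u|$ for the number of edges of a path $u$, and $uu'$ for concatenation. The finite paths starting at $\mathcal C(\Delta)$ correspond to the descendants of $\Delta$. An infinite path from $\mathcal C([0,1])$ corresponds to nested intervals $\Delta_n\in\mathcal F_n$ shrinking to a point $x\in K$, and is called a \emph{symbolic representation} of $x$. A point is \emph{periodic} if it has an eventually periodic representation.

\section{Transition Matrices and Local Dimensions}\label{sec:local}

\subsection{Transition matrices}

Let $Q(\Delta)$ be the positive row vector, indexed by the neighbours $h$ of $\Delta$, whose entry at $h$ is the total probability of the words generating $h$. Writing $\|\cdot\|$ for the sum of the entries, put
\[
P(\Delta)=\|Q(\Delta)\|=\sum_{\sigma\text{ covers }\Delta}p_\sigma .
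\]
A word covering $\Delta$ extends a word covering $\widehat\Delta$, so $P(\Delta)\le P(\widehat\Delta)$.

Suppose the path $u$ leads from $\Delta$ to its descendant $\Delta'$, and $\sigma$ generates the neighbour $h$ of $\Delta$. The \emph{transition matrix} $T(u)$ has entries
\[
T(u)_{hh'}=\sum\{p_\omega:\sigma\omega\text{ generates the neighbour }h'\text{ of }\Delta'\}.
\]
As in Lemma \ref{lem:graph}(1), these depend only on $u$, $h$ and $h'$. Cutting words at an intermediate generation gives
\[
T(uu')=T(u)T(u'),\qquad Q(\Delta')=Q(\Delta)T(u).
\]
Since $Q(\Delta')$ is positive, $T(u)$ has no zero column. Consequently, \emph{a positive row of $T(u)$ remains positive in $T(uu')$}. Since $Q(\Delta)$ is positive,
\begin{equation}\label{eq:PT}
c_\Delta\|T(u)\|\le P(\Delta')\le\|T(u)\|,
\end{equation}
where $c_\Delta>0$ is the least entry of $Q(\Delta)$.

\subsection{Local dimensions}

The \emph{local dimension} of $\mu$ at $x\in K$ is
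\[
\dim_{loc}\mu(x)=\lim_{\varepsilon\to0^+}\frac{\log\mu[x-\varepsilon,x+\varepsilon]}{\log\varepsilon},
\]
when the limit exists. We write $\log_r y=\log y/\log r$.

\begin{definition}
The measure $\mu$ is \textbf{comparable} if for every $q>1$ there is $c$ such that $P(\Delta)\le cq^nP(\Delta')$ for all $n$ and all adjacent $\Delta,\Delta'\in\mathcal F_n$.
\end{definition}

\begin{proposition}\label{prop:dim}
Let $\mu$ be comparable and let $(\Delta_n)$ be the net intervals of a symbolic representation of $x$. Then $\dim_{loc}\mu(x)=\lim_n\frac1n\log_rP(\Delta_n)$, and each side exists if the other does.
\end{proposition}

\begin{proof}
By \eqref{eq:ss} and the absence of atoms,
\begin{equation}\label{eq:ball}
\mu(\Delta)\le P(\Delta)\le\mu[y-r^n,y+r^n]\qquad(y\in\Delta\in\mathcal F_n).
\end{equation}
By Lemma \ref{lem:graph}(3), only $\Delta_n$ and the net intervals adjacent to it give mass to $[x-\delta r^n,x+\delta r^n]$. Hence
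\[
(1+2cq^n)^{-1}\mu[x-\delta r^n,x+\delta r^n]\le P(\Delta_n)\le\mu[x-r^n,x+r^n].
\]
The upper and lower limits defining $\dim_{loc}\mu(x)$ can be taken along any geometric sequence of radii, and $q>1$ is arbitrary.
\end{proof}

Words of generation $n$ have length $O(n)$, so $0\le\log_rP(\Delta)\le Mn$ for a constant $M$ and all $\Delta\in\mathcal F_n$. The local dimensions therefore lie in $[0,M]$.

\begin{corollary}\label{cor:blocks}
Let $\mu$ be comparable and let $x$ have symbolic representation $\xi u_1u_2\cdots$, where $L_n=|u_1\cdots u_n|$ satisfies $L_{n+1}/L_n\to1$. Then
\[
\dim_{loc}\mu(x)=\lim_n\frac{\log_r\|T(u_1\cdots u_n)\|}{L_n}
\]
if this limit exists. In particular, the periodic point $\xi uuu\cdots$ has local dimension $|u|^{-1}\log_r sp(T(u))$, where $sp$ is the spectral radius.
\end{corollary}

\begin{proof}
As $P(\Delta_n)$ is monotone, the limit in Proposition \ref{prop:dim} can be computed along the generations $|\xi|+L_n$. Now use \eqref{eq:PT}.
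\end{proof}

\section{Comparable Measures}\label{sec:comp}

\subsection{Generalized regular measures are comparable}

A word $\omega$ is an \emph{edge path of $\Delta\in\mathcal F_m$ of generation $n$} if there is a word $\sigma$ covering $\Delta$ such that $\sigma\omega\in\Lambda_{m+n}$ and the intervals $\Delta$, $I_\sigma$, $I_{\sigma\omega}$ have a common left endpoint or a common right endpoint. Let $\Gamma_n$ be the supremum, over all net intervals, of $\sum p_\omega$ taken over their edge paths of generation $n$. Put
\[
R_n=\inf\Big\{\frac{P(\Delta')}{P(\Delta)}:m\ge1,\ \Delta\in\mathcal F_m,\ \Delta'\in\mathcal F_{m+n},\ \Delta'\subseteq\Delta\Big\},\qquad B(n)=\frac{\Gamma_n}{R_n}.
\]

\begin{definition}
The measure $\mu$ is \textbf{generalized regular} if $B(n)=o(q^n)$ for every $q>1$.
\end{definition}

The condition $R_1>0$ means that, for some constant $C$,
\begin{equation}\label{eq:R}
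P(\widehat\Delta)\le CP(\Delta)\quad\text{for every child }\Delta .
\end{equation}
It holds for generalized regular measures, because $R_n$ is non-increasing and $B(n)$ is eventually finite. It also holds if $K=[0,1]$, because then every word covering $\widehat\Delta$ extends, by boundedly many letters, to a word covering $\Delta$.

\begin{theorem}\label{thm:reg}
Every generalized regular measure is comparable. More precisely, if \eqref{eq:R} holds and $\Delta,\Delta'\in\mathcal F_n$ are adjacent, then
\[
P(\Delta)\le\Big(1+C\sum_{j=0}^{n-1}B(j)\Big)P(\Delta').
\]
\end{theorem}

\begin{proof}
By symmetry, let the common point $a$ be the right endpoint of $\Delta$. Write $\Delta_m$, $\Delta'_m$ for the ancestors in generation $m$. If $\sigma$ covers $\Delta$, write $\sigma|m$ for its prefix in $\Lambda_m$. Either $I_{\sigma|m}$ ends at $a$, or it crosses $a$, in which case $\sigma|m$ covers $\Delta'_m$.

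The words $\sigma$ for which $I_\sigma$ crosses $a$ thus contribute at most $P(\Delta')$ to $P(\Delta)$. Group the others by the least $m$ for which $I_{\sigma|m}$ ends at $a$; here $1\le m\le n$. Then $\sigma|m$ extends a word covering $\Delta'_{m-1}$, and the rest of $\sigma$ is an edge path of $\Delta_m$ of generation $n-m$. So this group contributes at most
\[
P(\Delta'_{m-1})\,\Gamma_{n-m}\le CP(\Delta'_m)\,\Gamma_{n-m}\le CB(n-m)P(\Delta').
\]
Sum over $m$.
\end{proof}

\subsection{The set of local dimensions}

A non-empty set $\Omega'\subseteq\Omega$ is a \emph{loop class} if each of its vertices can be joined to each, itself included, by a path of positive length in $\Omega'$. It is of \emph{positive type} if $T(u)$ is a positive matrix for some such path $u$, and \emph{essential} if no edge leaves it. A point is \emph{in} $\Omega'$ if it has a symbolic representation that eventually stays in $\Omega'$.

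\begin{theorem}\label{thm:main}
Let $\mu$ be a comparable measure of finite type and $\Omega'$ a loop class. Suppose that either
\begin{enumerate}
\item[(i)] $\Omega'$ is of positive type and $R_1>0$, or
\item[(ii)] $\Omega'$ is essential.
\end{enumerate}
Then the local dimensions at points in $\Omega'$ form a compact interval, and those at periodic points in $\Omega'$ are dense in it.
\end{theorem}

Fix a vertex $v\in\Omega'$ and a neighbour $f$ of $v$, to be chosen later. By a \emph{cycle} we mean a path of positive length in $\Omega'$ from $v$ to $v$. For a cycle $w$, put $g(w)=T(w)_{ff}$. As the matrices are non-negative,
\begin{equation}\label{eq:squeeze}
\prod_{j=1}^ng(w_j)\le g(w_1\cdots w_n)\le\|T(w_1\cdots w_n)\|\le\prod_{j=1}^n\|T(w_j)\|.
\end{equation}
Let $J$ be the set of real $\alpha$ for which there are cycles $w_1,w_2,\dots$ with $g(w_n)>0$ and
\begin{equation}\label{eq:J}
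|w_n|=n+o(n),\qquad g(w_n)=r^{\alpha n+o(n)},\qquad\|T(w_n)\|=r^{\alpha n+o(n)}.
\end{equation}

\begin{lemma}\label{lem:J}
The set $J$ is closed and convex. If $\mu$ is comparable, then every $\alpha\in J$ is the local dimension at a point in $\Omega'$, and is a limit of local dimensions at periodic points in $\Omega'$.
\end{lemma}

\begin{proof}
Let $e_n(\alpha)$ be the infimum, over cycles $w$ with $g(w)>0$, of
\[
\big||w|-n\big|+\big|\log_rg(w)-\alpha n\big|+\big|\log_r\|T(w)\|-\alpha n\big|.
\]
Then $\alpha\in J$ if and only if $e_n(\alpha)=o(n)$. Since $e_n(\alpha)\le e_n(\beta)+2n|\alpha-\beta|$, the set $J$ is closed.

Let $(w_n)$ and $(w'_n)$ satisfy \eqref{eq:J} for $\alpha$ and $\alpha'$, and let $0<s<1$. By \eqref{eq:squeeze}, the cycles $w_{\lceil sn\rceil}w'_{\lceil(1-s)n\rceil}$ satisfy \eqref{eq:J} for $s\alpha+(1-s)\alpha'$. So $J$ is convex.

Let $\xi$ be a path from $\mathcal C([0,1])$ to $v$. By \eqref{eq:squeeze} and \eqref{eq:J},
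\[
|w_1\cdots w_n|=\tfrac12n^2+o(n^2),\qquad\log_r\|T(w_1\cdots w_n)\|=\tfrac12\alpha n^2+o(n^2).
\]
By Corollary \ref{cor:blocks}, the point $\xi w_1w_2w_3\cdots$ has local dimension $\alpha$. Finally, \eqref{eq:squeeze} gives $g(w_n)\le sp(T(w_n))\le\|T(w_n)\|$, so the local dimensions at the periodic points $\xi w_nw_nw_n\cdots$ tend to $\alpha$.
\end{proof}

For the reverse inclusion we close up the initial segments of a symbolic representation. This requires a way out of $v$ and a way back:
\begin{enumerate}
\item[(A)] For some path $\zeta$ in $\Omega'$ starting at $v$, row $f$ of $T(\zeta)$ is positive.
\item[(B)] There are $c>0$, $k\ge0$ and a finite set $H$ of paths in $\Omega'$ with the following property. If $\mathcal C(\Delta)\in\Omega'$ and $\Delta'$ is a descendant of $\Delta$, $k$ generations later, then some $\chi\in H$ leads from $\mathcal C(\Delta)$ to $v$ and satisfies $(Q(\Delta)T(\chi))_f\ge cP(\Delta')$.
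\end{enumerate}

\begin{lemma}\label{lem:close}
If $\mu$ is comparable and {\rm(A)} and {\rm(B)} hold, then the conclusion of Theorem \ref{thm:main} holds, and the interval is $J$.
\end{lemma}

\begin{proof}
The set of local dimensions at points in $\Omega'$ is bounded, and it is non-empty because there are periodic points in $\Omega'$. By Lemma \ref{lem:J}, it suffices to show that each of its elements $\alpha$ lies in $J$.

Proposition \ref{prop:dim} gives nested net intervals with $P(\Delta_n)=r^{\alpha n+o(n)}$ and $\mathcal C(\Delta_n)\in\Omega'$ for $n\ge N$. Prolong $\zeta$ in $\Omega'$ to end at $\mathcal C(\Delta_N)$. Row $f$ of $T(\zeta)$ is still positive, so it dominates a positive multiple of $Q(\Delta_N)$. For $n>N$, let $u_n$ be the path from $\Delta_N$ to $\Delta_n$, and let $\chi_n$ be given by (B) for $\Delta_n$ and $\Delta_{n+k}$. The cycle $w_n=\zeta u_n\chi_n$ has length $n+O(1)$. By (B) and \eqref{eq:PT},
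\[
c_1P(\Delta_{n+k})\le g(w_n)\le\|T(w_n)\|\le c_2\|T(u_n)\|\le c_3P(\Delta_n),
\]
with positive constants independent of $n$. This gives \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case {\rm(i)}]
Prolong a path in $\Omega'$ with positive matrix until it returns to its initial vertex $v$. This gives a cycle $\eta$ with $T(\eta)$ positive, so (A) holds for any $f$. For (B), take $k=0$ and let $\chi$ be a shortest path in $\Omega'$ from $\mathcal C(\Delta)$ to $v$, followed by $\eta$. By \eqref{eq:R}, the first part leads to a net interval $\Delta''$ with $P(\Delta'')\ge C^{-\#\Omega}P(\Delta)$. Each entry of $Q(\Delta'')T(\eta)$ is at least $P(\Delta'')$ times the least entry of $T(\eta)$. Thus (B) holds, and Lemma \ref{lem:close} applies.
\end{proof}

\subsection{The essential class}

Call a neighbour $h$ of $(\ell,V,t)$ \emph{live} if $h(K)$ meets $(0,\ell)$. For the neighbour of $\Delta$ generated by $\sigma$, this says that $S_\sigma(K)$ meets the interior of $\Delta$. Every vertex has a live neighbour. The extremal choice in the next proof is the one Feng used to prove that the essential class is unique \cite[Lemma 6.4]{F2}; see also \cite{HHS}, and \cite{HHN,R} for related results on that class.

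\begin{lemma}\label{lem:ess}
There is $v\in\Omega$ such that, for every $\gamma\in\Omega$ and every live neighbour $h$ of $\gamma$, some path $\chi$ from $\gamma$ to $v$ has row $h$ of $T(\chi)$ positive.
\end{lemma}

\begin{proof}
Each $\Lambda_n$ contains a power $j^{l_n}$ of the letter $j$, and two of the numbers $|r_j|^{l_n}r^{-n}$ coincide by finite type. Hence every $\log_r|r_j|$ is rational.

Choose a net interval $\Delta^*\in\mathcal F_i$ with $\ell$ minimal over $\Omega$ and, subject to that, with the most neighbours. Let $v$ be the characteristic vector of one of its children.

Let $\gamma=\mathcal C(\Delta)$ and let $\sigma$ generate $h$. As $h$ is live, $\sigma$ has an extension $\tau$ with $I_\tau$ in the interior of $\Delta$. Replacing $\tau$ by a power, we may assume $r_\tau=r^m$ for an integer $m$. Then $\tau\rho\in\Lambda_{m+i}$ for every $\rho\in\Lambda_i$, so $S_\tau(\Delta^*)$ contains a net interval of generation $m+i$. By the minimality of $\ell$, it is that net interval. The words $\tau\rho$, with $\rho$ covering $\Delta^*$, generate for it all the neighbours that $\Delta^*$ has, and by maximality it has no others. Hence the path from $\Delta$ to $S_\tau(\Delta^*)$ has row $h$ positive, and by Lemma \ref{lem:graph}(1) one more edge leads to $v$.
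\end{proof}

In particular, the vertices reachable from $v$ form the only essential class.

\begin{proof}[Proof of Theorem \ref{thm:main} in case {\rm(ii)}]
Take $v$ from Lemma \ref{lem:ess} and let $f$ be a live neighbour of $v$. Let $H$ contain one path from that lemma for each pair $(\gamma,h)$ with $\gamma\in\Omega'$. These paths stay in $\Omega'$, and the one for $(v,f)$ gives (A).

For (B), choose $k$ with $r^k<\delta$. The basic interval of a word covering $\Delta'$ meets the interior of $\Delta$ and is shorter than $\Delta$, so one of its endpoints lies in that interior. The word therefore extends a word generating a live neighbour of $\Delta$. Thus the entries of $Q(\Delta)$ at live neighbours sum to at least $P(\Delta')$. The path in $H$ belonging to the largest of these boundedly many entries gives (B), and Lemma \ref{lem:close} applies.
\end{proof}

\begin{remark}
Suppose that `adjacent', in the definition of comparable, is taken to include consecutive net intervals separated by a gap. Then $R_1>0$ can be dropped from (i). Indeed, for $y\in\Delta\in\mathcal F_n$, the interval $[y-r^{n-1},y+r^{n-1}]$ meets a bounded number of consecutive members of $\mathcal F_n$. So \eqref{eq:ball} gives $P(\widehat\Delta)\le e^{o(n)}P(\Delta)$ uniformly. This yields (B) with $e^{-o(n)}$ in place of $c$, which suffices for \eqref{eq:J}.
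\end{remark}

\section{An Example}\label{sec:ex}

This section is not used in the proofs above. It shows that, when adjacent means sharing an endpoint, the bound $R_1>0$ cannot be omitted from Theorem \ref{thm:main}(i), even for a maximal loop class.

\begin{example}
We rescale so that $K$ has convex hull $[0,4]$. For $i\in\{0,1,2,3\}$ and $s\in\{0,14,28\}$ with $(i,s)\ne(1,14)$, take the maps
\[
S_{i,s,e}(x)=i+\frac{x+s+e}{41},\qquad e\in\{0,1,2,7,8,9\}\cup X_{i,s},
\]
where $X_{1,0}=\{5\}$, $X_{2,0}=\{4,5\}$, $X_{2,14}=\{4\}$, and $X_{i,s}=\{6\}$ otherwise. There are $78$ maps. With $p=1/79$, give $S_{1,0,5}$ probability $2p$ and the others probability $p$. For overlapping words, $S_\sigma^{-1}\circ S_\tau$ is a translation by an integer of modulus at most $3$, so $\mu$ is of finite type.

For $\sigma\in\Lambda_n$ and $i\in\{0,1,2,3\}$, call $S_\sigma[i,i+1]$ a \emph{cell} of generation $n$ with \emph{label} $i$. A cell may have several labels, and the weight of a label is the total probability of the words that give it. Each cell lies in a net interval, and its total weight is the value of $P$ there.

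Cut a cell into $41$ equal parts, numbered from $0$. The $13$ parts starting at $s$ form \emph{block} $s$, and within a block we number the positions $0,\dots,12$. Label $i$ contributes to block $s$ unless $(i,s)=(1,14)$, and when it contributes it covers the whole block. The values $e\in\{0,1,2,7,8,9\}$ give label $0$ or $3$ to every position except $6$. Position $6$ is a net interval by itself, and receives the labels $6-e$ for $e\in X_{i,s}$.

We claim that the weights of touching cells have ratio at most $1/p$, so that $\mu$ is comparable. This is clear in generation $0$. Cells in one block have weights in $[pW,W]$, where $W$ is the total weight of the labels contributing to that block. Touching cells in different blocks are the last and first parts of two touching cells of the previous generation. Each has $p$ times the weight of the cell containing it, so the claim follows by induction.

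Let $v$ and $v'$ be the characteristic vectors, with $t=1$, of net intervals consisting of one cell with label set $\{2\}$ and $\{1,2\}$ respectively. Both occur in generation $1$. Each has exactly one child of each of these two kinds, and
\[
T(v,v)=[\,p\,],\quad T(v,v')=[\,p\ \ p\,],\quad
T(v',v)=\begin{bmatrix}0\\p\end{bmatrix},\quad
T(v',v')=\begin{bmatrix}2p&0\\p&p\end{bmatrix}.
\]
Their other children consist of cells having label $0$ or $3$, and this property passes to all descendants. Hence $\{v,v'\}$ is a maximal loop class, and it is of positive type.

Along a path in this class, the weight of label $2$ is multiplied by $p$ at each step. If $v$ occurs infinitely often, then $P(\Delta_n)$ is a fixed multiple of $p^n$ at those times, so the local dimension, if it exists, is $\log_rp$. Otherwise the path ends in $v',v',\dots$, and the local dimension is $\log_r(2p)$. The local dimensions at points in $\{v,v'\}$ therefore form the two-point set
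\[
\left\{\frac{\log(79/2)}{\log41},\ \frac{\log79}{\log41}\right\}.
\]
\end{example}

\begin{thebibliography}{HHM}

\bibitem[BS]{BS} E. Breuillard and C. Sert, \emph{The joint spectrum}, arXiv:1809.02404.

\bibitem[F1]{F1} D.-J. Feng, \emph{Smoothness of the $L^q$-spectrum of self-similar measures with overlaps}, J. London Math. Soc. \textbf{68} (2003), 102--118.

\bibitem[F2]{F2} D.-J. Feng, \emph{Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices}, Israel J. Math. \textbf{170} (2009), 355--394.

\bibitem[HHM]{HHM} K. E. Hare, K. G. Hare and K. R. Matthews, \emph{Local dimensions of measures of finite type}, arXiv:1504.00510.

\bibitem[HHN]{HHN} K. E. Hare, K. G. Hare and M. K. S. Ng, \emph{Local dimensions of measures of finite type II -- Measures without full support and with non-regular probabilities}, arXiv:1603.02244.

\bibitem[HHS]{HHS} K. E. Hare, K. G. Hare and G. Simms, \emph{Local dimensions of measures of finite type III -- Measures that are not equicontractive}, arXiv:1705.01395.

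\bibitem[HHT]{HHT} K. E. Hare, K. G. Hare and S. Troscheit, \emph{Quasi-doubling of self-similar measures with overlaps}, arXiv:1807.09198.

\bibitem[HR]{HR} K. E. Hare and A. Rutar, \emph{Local dimensions of self-similar measures satisfying the finite neighbour condition}, arXiv:2101.07400.

\bibitem[HL]{HL} T.-Y. Hu and K.-S. Lau, \emph{Multifractal structure of convolution of the Cantor measure}, Adv. in Appl. Math. \textbf{27} (2001), 1--16.

\bibitem[NW]{NW} S.-M. Ngai and Y. Wang, \emph{Hausdorff dimension of self-similar sets with overlaps}, J. London Math. Soc. \textbf{63} (2001), 655--672.

\bibitem[R]{R} A. Rutar, \emph{Geometric and combinatorial properties of self-similar multifractal measures}, arXiv:2008.00197.

\end{thebibliography}

\end{document}
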